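\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\P{{\mathcal P}}
\def\Se{{\mathcal S}}
\def\U{{\mathcal U}}

\begin{document}

\title{Packing Topological Minors from Infinite Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that the subdivisions of any fixed graph have the half-integral Erd\H{o}s-P\'{o}sa property, which settled a conjecture of Thomas.
By the Graph Minor Theorem, a half-integral duality follows for every minor-closed class.
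A class closed under topological minors can have infinitely many obstructions, so the same deduction is not available for such classes.

We show that the duality fails for them, already in a basic case.
For every $d \geq 5$, the subdivisions of simple graphs of minimum degree at least $d$ do not have even the fractional Erd\H{o}s-P\'{o}sa property: the covering number can be linear in the number of vertices while the fractional packing number is bounded.

We also show that the number two plays no special role for infinite families.
For every integer $c \geq 2$, there is a family of connected graphs whose subdivisions satisfy an Erd\H{o}s-P\'{o}sa duality if each vertex may be used $c$ times, but not if it may be used only $c-1$ times.
Finally, we determine the topological minor-closed classes in which every family of rooted graphs has the half-integral property.
They are exactly the classes that omit a Robertson chain.
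\end{abstract}

\section{Introduction}

Let $\F$ be a family of graphs.
An {\it $\F$-subdivision} in a graph $G$ is a subgraph of $G$ that is a subdivision of a member of $\F$.
One can ask how many $\F$-subdivisions fit into $G$ with little overlap, and how many vertices must be deleted to destroy all of them.
This paper studies the relation between these two numbers when $\F$ is infinite.

For a positive integer $c$, a {\it $c$-packing of size $k$} is a list of $k$ $\F$-subdivisions, with repetition allowed, such that no vertex lies in more than $c$ terms of the list.
The {\it covering number} $\tau_\F(G)$ is the least size of a set of vertices that meets every $\F$-subdivision in $G$.
We say that $\F$ has the {\it $\frac{1}{c}$-integral Erd\H{o}s-P\'{o}sa property} if there is a function $f$ such that $\tau_\F(G) \leq f(k)$ whenever $G$ has no $c$-packing of size $k$.
For $c=2$ this property is called {\it half-integral}.
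The {\it threshold} of $\F$ is the least $c$ for which the property holds, and is $\infty$ if there is no such $c$.

The {\it fractional packing number} $\nu^*_\F(G)$ is the largest total weight that can be put on the $\F$-subdivisions in $G$ so that each vertex receives weight at most one.
A $c$-packing has size at most $c\,\nu^*_\F(G)$.
So the threshold is $\infty$ if $\tau_\F$ is unbounded on some set of graphs on which $\nu^*_\F$ is bounded.

Erd\H{o}s and P\'{o}sa \cite{ep} proved that cycles have threshold one.
Robertson and Seymour \cite{rsV} showed that the graphs containing $H$ as a minor have threshold one precisely when $H$ is planar.
Thomas conjectured that their threshold is at most two for every $H$.
Liu proved this in the following stronger form.

\begin{theorem}[\cite{liu}] \label{liu}
For every graph $H$ there is a function $f$ with the following property.
Let $G$ be a graph, let $k$ be a positive integer, and let $R_v \subseteq V(G)$ for each $v \in V(H)$.
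Consider the subdivisions of $H$ in $G$ in which the branch vertex for $v$ lies in $R_v$ for each $v$.
Then either they have a $2$-packing of size $k$, or some set of at most $f(k)$ vertices meets all of them.
\end{theorem}

It follows that every finite family has threshold at most two.
Define the threshold of a class $\C$ closed under topological minors to be the threshold of the family of graphs outside $\C$.
The covering number is then the number of vertices that must be deleted to reach $\C$.
If $\C$ is closed under minors, then by the Graph Minor Theorem \cite{rsXX} it is defined by finitely many excluded minors, and hence by finitely many excluded topological minors.
Therefore every minor-closed class has threshold at most two.
This leads to the following question.

\begin{question} \label{q}
Does every class of graphs closed under topological minors have threshold at most two?
If not, is every finite threshold at most two?
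\end{question}

Theorem \ref{liu} does not answer Question \ref{q}, since topological minors do not well-quasi-order graphs.
Paul, Protopapas, Thilikos and Wiederrecht \cite{pptw}, who described the obstructions to the integral property for minors, point to this as a possible reason why topological minors are harder to treat.
The integral property is known to fail for various families of cycles with constraints on their weights or lengths, such as zero cycles over ${\mathbb Z}$ \cite{bjs} and cycles of prime length \cite{ghh}.
Those families are not closed under subdividing edges, so they do not bear on Question \ref{q}.

We answer both parts of Question \ref{q} in the negative.
Let $\D_d$ be the family of simple graphs of minimum degree at least $d$.
Every member of $\D_2$ contains a cycle, and every member of $\D_3$ contains a subdivision of $K_4$ \cite{dirac}.
So these two families have threshold one by \cite{ep,rsV}.
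For every $d$, the graphs with a {\it minor} in $\D_d$ have threshold at most two by the discussion above.
Our main theorem shows that subdivisions behave in the opposite way.

\begin{theorem} \label{min degree}
For every integer $d \geq 5$ there are constants $K,\delta>0$ and arbitrarily large simple graphs $G$ of maximum degree at most $2d$ such that
$$\nu^*_{\D_d}(G) \leq K \quad \text{and} \quad \tau_{\D_d}(G) \geq \delta \lvert V(G) \rvert.$$
In particular, $\D_d$ has threshold $\infty$.
\end{theorem}

The second theorem shows that every threshold occurs.

\begin{theorem} \label{hierarchy}
For every $c \in \{1,2,3,\dots\} \cup \{\infty\}$ there is a family of connected graphs with threshold exactly $c$.
Hence there is a class closed under topological minors and disjoint unions with threshold exactly $c$.
\end{theorem}

The third theorem identifies the cause of these failures.
The {\it Robertson chain} $R_n$ is the graph obtained from a path with $n$ edges by doubling each edge.
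As in Theorem \ref{liu}, we allow restrictions on the positions of branch vertices.
An {\it $r$-rooted graph} is a graph in which every vertex carries a subset of $\{1,\dots,r\}$.
A subdivision of one $r$-rooted graph in another is required to map each vertex to a branch vertex whose set contains its own.
Thresholds of families of $r$-rooted graphs are defined as before.

\begin{theorem} \label{dichotomy}
Let $\HH$ be a class of graphs closed under topological minors.
Then the following statements are equivalent.
\begin{enumerate}
\item Some Robertson chain does not belong to $\HH$.
\item For every $r$, every family of $r$-rooted graphs from $\HH$ has threshold at most two.
\item Every family of connected $1$-rooted graphs from $\HH$ has finite threshold.
\end{enumerate}
\end{theorem}

We remark that these results mark the limits of Theorem \ref{liu} and do not supersede it.
They are more elementary than that theorem, and all our upper bounds on thresholds greater than one depend on it.
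The implication from 1 to 2 in Theorem \ref{dichotomy} is a direct combination of Theorem \ref{liu} with Liu and Thomas' proof of Robertson's conjecture \cite{thesis,lt}; the new part is the converse.
The proof of Theorem \ref{min degree} is self-contained.
We have not determined the threshold of $\D_4$.

\subsection{Applications of Theorems \ref{min degree} and \ref{dichotomy}}

\subsubsection{The linear relaxation of the covering problem}

By linear programming duality, $\nu^*_\F(G)$ is the optimal value of the linear relaxation of the covering problem.
For a finite family $\F$, Theorem \ref{liu} bounds $\tau_\F(G)$ by a function of this value.
For an arbitrary family, the ratio $\tau_\F(G)/\nu^*_\F(G)$ is at most $\lvert V(G) \rvert$ when $G$ contains an $\F$-subdivision.
Theorem \ref{min degree} shows that this trivial bound is tight up to a constant factor for $\D_d$ with $d \geq 5$, even on graphs of bounded degree.

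\subsubsection{Classes that omit a Robertson chain}

\begin{corollary}
If a class $\C$ is closed under topological minors and omits a Robertson chain, then it has threshold at most two.
\end{corollary}

\begin{pf}
Suppose that $R_m \notin \C$.
Let $\F$ consist of the graphs outside $\C$ that contain no subdivision of $R_m$.
The family $\F$ has threshold at most two by Theorem \ref{dichotomy}, and so does $\{R_m\}$ by Theorem \ref{liu}.
Every graph outside $\C$ belongs to $\F$ or contains a subdivision of $R_m$.
So it suffices to take the union of the two covering sets.
\end{pf}

\subsubsection{Restricting the host graph}

\begin{corollary} \label{hosts}
Let $\G$ be a class closed under topological minors.
Then $\G$ omits a Robertson chain if and only if, for every $r$, every family of $r$-rooted graphs has the half-integral Erd\H{o}s-P\'{o}sa property among the $r$-rooted graphs from $\G$.
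\end{corollary}

We prove Corollary \ref{hosts} together with Theorem \ref{dichotomy} in Section \ref{sec: chains}.

\section{Proof sketch and organization of the paper}

All our constructions rest on one observation.
A vertex that is not a branch vertex lies on at most one path of a subdivision.
So if a branch vertex has to send two of its paths through a vertex $w$, then $w$ is a branch vertex too.
This is the familiar reason why cycles with doubled edges form an antichain under topological minors (see \cite{ding,lt}).
In Section \ref{sec: forcing} we record this observation and prove a version of it for simple graphs, in which a nearly complete graph replaces a set of parallel edges.

\subsection{Minimum degree}

We build two gadgets, called wheels and switches.
Once a wheel contains a branch vertex, it forces branch vertices in the switches attached to it.
A switch that is entered at an input forces a second use of a wheel, but it offers a choice.
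We connect the gadgets according to a random bipartite graph in which all small sets span few edges.
Such graphs go back to Erd\H{o}s \cite{erdos}.

Local sparsity is used twice.
First, the gadgets used by a subdivision span many edges, so they form a constant fraction of all gadgets.
This bounds the fractional packing number.
Second, deleting a few vertices disables only proportionally many gadgets, so the covering number is linear.
The details are in Section \ref{sec: degree}.

\subsection{Prescribing the threshold}

Monochromatic cycles in edge-colored graphs of maximum degree $2c$ have the $\frac{1}{c}$-integral property and nothing better.
The example showing the latter is a family of cycles in which any $c$ have a common vertex.
It extends the usual example of curves crossing in pairs (see \cite{liu}).

In Section \ref{sec: encoding} we prove that problems about colored subgraphs of bounded-degree graphs can be translated into problems about subdivisions.
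The difficulty is that the host graph of the translated problem is arbitrary.
We add finitely many small graphs to the family and use Theorem \ref{liu} to remove their subdivisions.
After that, the relevant part of the host graph encodes a colored graph of bounded degree.

Theorem \ref{dichotomy} is proved in Section \ref{sec: chains}, and Theorem \ref{hierarchy} in Section \ref{sec: thresholds}.

\section{Notations}

Graphs are finite and nonempty.
They may have parallel edges but have no loops.
We write $[n]$ for $\{1,\dots,n\}$.

A {\it homeomorphic embedding} $\pi$ from $H$ into $G$ maps the vertices of $H$ to distinct vertices of $G$, called {\it branch vertices}, and maps each edge $uv$ to a path from $\pi(u)$ to $\pi(v)$.
These paths are edge-disjoint, none has a branch vertex as an internal vertex, and a vertex that lies on two of them is a branch vertex.
The subdivisions of $H$ in $G$ are the images of these embeddings.
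A vertex of degree at least three in the image is always a branch vertex.

\section{Forcing branch vertices} \label{sec: forcing}

\begin{lemma} \label{saturation}
Let $\pi$ be a homeomorphic embedding from $H$ into $G$, and let $p$ be a vertex of $H$ whose degree equals the degree of $\pi(p)$ in $G$.
Suppose that $\pi(p)$ is joined to a vertex $w$ by at least two edge-disjoint paths whose internal vertices have degree two in $G$ and are not branch vertices.
Then $w$ is a branch vertex, and each of these paths is the image of an edge of $H$.
\end{lemma}

\begin{pf}
Every edge of $G$ at $\pi(p)$ is used by $\pi$.
So each of the given paths is an initial part of $\pi(e)$ for some edge $e$ at $p$, and different paths give different edges $e$.
Thus $w$ lies on the images of two edges and is a branch vertex.
Hence all these images end at $w$.
\end{pf}

Let $d \geq 5$, and let $w$ be an integer with $2 \leq w \leq (d+1)/2$.
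A {\it $w$-connector} between two vertices $x$ and $y$ is obtained as follows.
Take a new copy of $K_{d+1}$, delete a matching $a_1b_1,\dots,a_wb_w$ from it, and add the edges $xa_i$ and $yb_i$ for all $i \in [w]$.
The $d+1$ new vertices form the {\it core} of the connector, and $x,y$ are its {\it ends}.
Every vertex of the core has degree $d$.
We never attach further edges to a core.

\begin{lemma} \label{connector}
Let $G$ contain a $w$-connector with core $C$ and ends $x,y$.
Let $S$ be a subdivision in $G$ of a graph $H \in \D_d$.
Then one of the following holds.
\begin{enumerate}
\item Every vertex of $C \cup \{x,y\}$ is a branch vertex of $S$.
\item No vertex of $C$ is a branch vertex of $S$, and each end that is a branch vertex is joined to $C$ by at most one edge of $S$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $X$ be the set of branch vertices in $C$.
Assume first that $X=\emptyset$ and that $x$ is a branch vertex.
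A path of $S$ that starts at $x$ and enters $C$ must contain $y$.
Two such paths would both end at $y$, which is impossible since $H$ is simple.
The same argument applies to $y$, so Statement 2 holds.

Now assume that $X \neq \emptyset$.
Each vertex of $X$ has degree $d$ in $G$, so all its edges belong to $S$.
Let $v \in X$.
The $d$ paths of $S$ starting at $v$ have distinct other ends and meet only in $v$.
Those that end outside $C$ contain $x$ or $y$, so there are at most two of them.
Hence $\lvert X \rvert \geq d-1 \geq 4$.

A vertex of $C-X$ would be adjacent to at least $\lvert X \rvert-1 \geq 3$ vertices of $X$, and would therefore have degree at least three in $S$.
So $X=C$, and all edges of the connector belong to $S$.
Suppose that $x$ is not a branch vertex.
Then $w=2$, and the path $a_1xa_2$ is the image of an edge of $H$.
The edge $a_1a_2$ is the image of another edge with the same ends, a contradiction.
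Hence $x$ is a branch vertex, and so is $y$ by symmetry.
\end{pf}

We call a connector {\it active} (with respect to $S$) if Statement 1 of Lemma \ref{connector} holds.
Since $w \geq 2$, the lemma has the following consequence.

\begin{itemize}
\item[($*$)] If a branch vertex has degree exactly $d$ in $G$, then every connector having it as an end is active.
\end{itemize}

\section{Using locally sparse graphs} \label{sec: degree}

The goal of this section is to prove Theorem \ref{min degree}.

An {\it $m$-frame} is a bipartite graph with sides $X$ and $Y$, where $\lvert X \rvert=2m$ and $\lvert Y \rvert=3m$, whose edges are divided into {\it inputs} and {\it outputs} as follows.
Each vertex of $X$ is incident with three inputs and three outputs, and each vertex of $Y$ is incident with two inputs and two outputs.
Parallel edges are allowed.

\begin{lemma} \label{frame}
There is $\epsilon \in (0,1)$ such that for every $m$ there is an $m$-frame in which every set of $s \leq \epsilon m$ vertices spans at most $1.1s$ edges.
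\end{lemma}

\begin{pf}
Each side has $6m$ half-edges for inputs and $6m$ half-edges for outputs.
Match the half-edges of each kind by independent uniformly random bijections.

Let $W$ be a set of $s$ vertices, where $1 \leq s \leq m$, and let $t=\lfloor 1.1s \rfloor+1$.
If $W$ spans at least $t$ edges, then some $t$ of the at most $6s$ half-edges at $W \cap X$ are matched to half-edges at $W \cap Y$.
There are at most $2s$ half-edges of each kind at $W \cap Y$.
So a given set of $t$ half-edges has this property with probability at most $(s/m)^t$.
There are at most $(5em/s)^s$ choices for $W$.
Hence the probability that the conclusion fails is at most
$$\sum_{1 \leq s \leq \epsilon m} \Big(\frac{5em}{s}\Big)^s 2^{6s} \Big(\frac{s}{m}\Big)^{1.1s} \leq \sum_{s \geq 1} \big(320e\,\epsilon^{0.1}\big)^s.$$
This is $1/2$ when $\epsilon=(960e)^{-10}$.
\end{pf}

\subsection{Wheels and switches}

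Fix $d \geq 5$, and let $\alpha=\lfloor d/2 \rfloor$ and $\beta=\lceil d/2 \rceil$.
Note that $\alpha \geq 2$, $\beta \geq 3$ and $\alpha+2<d$.

A {\it wheel} consists of $6\beta$ {\it rim vertices} in a cyclic order, six {\it ports}, and the following edges and connectors.
\begin{itemize}
\item Consecutive rim vertices are joined alternately by $\lfloor \frac{d-1}{2} \rfloor$-connectors and $\lceil \frac{d-1}{2} \rceil$-connectors.
\item The rim vertices are divided into six intervals of $\beta$ consecutive vertices.
For each $i \in [6]$, the $i$-th port is adjacent to all vertices of the $i$-th interval.
\end{itemize}

A {\it switch} consists of five vertices $s,s',o,o_1,o_2$, a $\beta$-connector between $s$ and $s'$, an $\alpha$-connector between $s'$ and $o$, and a $\beta$-connector between $o$ and $o_j$ for each $j \in [2]$.

Let $B$ be an $m$-frame given by Lemma \ref{frame}.
We construct $G$ by taking a wheel for each vertex of $X$ and a switch for each vertex of $Y$, and we identify these gadgets with the vertices of $B$.
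The six edges of $B$ at a wheel are assigned to its six ports.
For each edge of $B$ we add an $\alpha$-connector from its port to its switch.
The two inputs of a switch end at $s$, and its two outputs end at $o_1$ and $o_2$, respectively.
We regard the core of this connector as a part of the wheel.
Thus the wheels and switches partition $V(G)$.

The graph $G$ is simple, and $\lvert V(G) \rvert$ is a multiple of $m$ by a factor depending only on $d$.
In each switch, $s$ has degree $2\alpha+\beta$ and $o$ has degree $\alpha+2\beta$.
All other vertices of $G$ have degree exactly $d$.
So the maximum degree is at most $2d$.

\subsection{Every subdivision is large}

\begin{lemma} \label{large}
Every $\D_d$-subdivision in $G$ contains all rim vertices of more than $\epsilon m/4$ wheels.
\end{lemma}

\begin{pf}
Let $S$ be a $\D_d$-subdivision in $G$.
Call a wheel {\it active} if it contains a branch vertex of $S$.

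\medskip
\noindent{\bf Claim 1:} All rim vertices and ports of an active wheel are branch vertices, and the six connectors leaving it are active.

\noindent{\bf Proof of Claim 1:}
By Lemma \ref{connector}, some rim vertex or port of the wheel is a branch vertex.
Suppose that a port $z$ is a branch vertex and no rim vertex is.
Then all edges at $z$ belong to $S$, and no connector on the rim is active.
Let $t_1,t_2,t_3$ be consecutive rim vertices adjacent to $z$.
The path of $S$ that starts with the edge $zt_2$ continues through the core of a connector and reaches $t_1$ or $t_3$.
That vertex also lies on another path starting at $z$, so it is a branch vertex, a contradiction.

Hence some rim vertex is a branch vertex.
By repeated use of ($*$), all rim vertices are.
So all edges between the rim and the ports belong to $S$.
Since $\beta \geq 3$, every port is a branch vertex, and ($*$) shows that the connector leaving it is active.
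$\Box$

\medskip
\noindent{\bf Claim 2:} If a switch contains a branch vertex, then either both of its inputs come from active wheels, or at least one of its outputs leads to an active wheel.

\noindent{\bf Proof of Claim 2:}
By Lemma \ref{connector}, one of $s,s',o,o_1,o_2$ is a branch vertex.
If $o_j$ is a branch vertex, then by ($*$) its output connector is active, and so is the wheel at its other end.
If $o$ is a branch vertex, then one of its two $\beta$-connectors is active, since otherwise its degree in $S$ is at most $\alpha+2<d$.
So $o_1$ or $o_2$ is a branch vertex in this case.
If $s'$ is a branch vertex, then so is $o$ by ($*$).

Hence we may assume that $s$ is a branch vertex and $s'$ is not.
Then the $\beta$-connector at $s$ is not active.
So both input connectors are active, since otherwise the degree of $s$ in $S$ is at most $\alpha+2<d$.
$\Box$

\medskip
Let $p$ be the number of active wheels.
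As $S$ has a branch vertex, Claim 2 implies that $p \geq 1$.
Let $q$ be the number of switches that have an input from an active wheel, so $q \leq 3p$.
Let $e$ be the number of edges of $B$ spanned by these $p+q$ gadgets.

The inputs of the active wheels show that $e \geq 3p$.
Each of the $q$ switches contains a branch vertex by Claim 1.
By Claim 2, it is therefore joined to active wheels by at least two edges of $B$.
So $e \geq 2q$.
It follows that $p+q \leq \frac{5}{6}e$, and hence $e \geq 1.2(p+q)$.
By the choice of $B$, we have $p+q>\epsilon m$.
Therefore $p>\epsilon m/4$, and the lemma follows from Claim 1.
\end{pf}

\subsection{Every covering set is large}

\begin{lemma} \label{robust}
If $Z \subseteq V(G)$ and $1 \leq \lvert Z \rvert \leq \epsilon m/21$, then $G-Z$ has a subgraph of minimum degree at least $d$.
\end{lemma}

\begin{pf}
Let $z=\lvert Z \rvert$.
Start with the set $R$ of gadgets that meet $Z$.
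As long as possible, add to $R$ one of the following:
\begin{itemize}
\item a wheel outside $R$ that is joined to $R$ by an edge of $B$, or
\item a switch outside $R$ that is joined to $R$ by at least two edges of $B$.
\end{itemize}

Suppose that at some moment $p$ wheels and $q$ switches have been added.
Then $R$ spans at least $p+2q$ edges.
It contains at most $q+z$ switches, each of degree four, so $p \leq 4(q+z)$.
If $\lvert R \rvert \leq \epsilon m$, then $p+2q \leq 1.1(p+q+z)$, and therefore
$$0.9q \leq 0.1p+1.1z \leq 0.4q+1.5z.$$
This gives $q \leq 3z$, $p \leq 16z$ and $\lvert R \rvert \leq 20z$.
Since $20z+1 \leq \epsilon m$ and $R$ grows by one gadget at a time, the process stops with $\lvert R \rvert \leq 20z<2m$.

Say that the gadgets outside the final set $R$ {\it survive}.
Some wheel survives, and all switches adjacent to a surviving wheel survive.
A surviving switch is joined to surviving wheels by at least three edges.
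In particular, it is joined to them by at least one input and at least one output.

Let $G'$ be the subgraph consisting of the following.
\begin{itemize}
\item All surviving wheels, together with the connectors leaving them.
\item For each surviving switch, the vertices $s,s',o$ and the two connectors joining them.
\item For each surviving switch, the connector between $o$ and $o_j$ whenever the output at $o_j$ leads to a surviving wheel.
\end{itemize}
Then $G'$ avoids $Z$.
Each vertex $s$ or $o$ of $G'$ has degree at least $\alpha+\beta=d$ in $G'$, and every other vertex of $G'$ has degree $d$ in $G'$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{min degree}:}
Choose one rim vertex in each of the $2m$ wheels.
By Lemma \ref{large}, every $\D_d$-subdivision contains more than $\epsilon m/4$ of the chosen vertices.
Summing the constraints at those vertices gives $\nu^*_{\D_d}(G) \leq 8/\epsilon$.
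For $m \geq 21/\epsilon$, Lemma \ref{robust} gives $\tau_{\D_d}(G)>\epsilon m/21$, because $G$ is simple.
Since $\lvert V(G) \rvert/m$ depends only on $d$, the theorem follows.
$\Box$

\section{Encoding subgraphs} \label{sec: encoding}

A {\it colored graph} is a graph whose edges are colored by positive integers.
Let $\P$ be a family of colored graphs.
A {\it $\P$-copy} in a colored graph $B$ is a subgraph that is isomorphic, with its colors, to a member of $\P$.
We define $c$-packings of $\P$-copies and the covering number $\tau_\P(B)$ as for subdivisions.
The goal of this section is the following theorem.

\begin{theorem} \label{transfer}
Let $\Delta \geq 2$, and let $\P$ be a family of connected colored graphs of minimum degree at least two.
Then there are a family $\F$ of connected graphs and a function $g$ such that the following hold for all positive integers $c$ and $k$.
\begin{enumerate}
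\item If $B$ is a colored graph of maximum degree at most $\Delta$ with no $c$-packing of $\P$-copies of size $k$, then there is a simple graph $G$ with no $c$-packing of $\F$-subdivisions of size $k$ such that $\tau_\F(G) \geq \tau_\P(B)$.
\item If $c \geq 2$ and $G$ is a graph with no $c$-packing of $\F$-subdivisions of size $k$, then there is a colored graph $B$ of maximum degree at most $\Delta$ with no $c$-packing of $\P$-copies of size $k$ such that $\tau_\F(G) \leq \tau_\P(B)+g(k)$.
\end{enumerate}
\end{theorem}

\subsection{Segments and arms}

Let $M=\Delta+3$.
The {\it $n$-segment} with ends $x,y$ is obtained from the path $xu_1u_1'u_2u_2' \dots u_nu_n'y$ by replacing each edge $u_iu_i'$ with $M$ parallel edges, and every other edge with three parallel edges.
The vertices $u_i$ and $u_i'$ are called {\it ordinary}, and they are {\it partners} of each other.
For a colored graph $B$, let $B^*$ be the graph obtained by replacing each edge of color $n$ with an $n$-segment.
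The vertices of $B$ are the {\it junctions} of $B^*$.

Let $\U$ be the class of all subdivisions of graphs $B^*$, where $B$ has maximum degree at most $\Delta$.
Every vertex of such a graph $B^*$ has at most $\Delta$ neighbors.

The {\it arm} is the graph with vertices $z,u,u'$, three edges between $z$ and $u$, and $M$ edges between $u$ and $u'$.
Its {\it center} is $u$.

\begin{lemma} \label{arm}
Let $B$ have maximum degree at most $\Delta$, and let $\pi$ be a homeomorphic embedding from the arm into a subdivision $U$ of $B^*$.
Then $\pi(u)$ is an ordinary vertex, $\pi(u')$ is its partner, and $\pi(z)$ is its other neighbor in $B^*$.
Moreover, the images of the edges of the arm are exactly the subdivided edges of $B^*$ at $\pi(u)$.
\end{lemma}

\begin{pf}
The three branch vertices have degree at least three, so they are vertices of $B^*$.
There are $M$ internally disjoint paths between $\pi(u)$ and $\pi(u')$.
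Each of them is a subdivided edge of $B^*$ between these two vertices, or passes through another neighbor of $\pi(u)$.
If the two vertices were not partners, there would be at most $3+(\Delta-1)<M$ such paths.
So they are partners, and $\pi(u)$ has degree $M+3$ in $U$.
The remaining statements follow by applying Lemma \ref{saturation} to the two neighbors of $\pi(u)$ in $B^*$.
\end{pf}

Let $\B$ be the family of connected graphs with at most $(\Delta+1)(M+3)$ edges that have no subdivision in any member of $\U$.
This family is finite up to isomorphism.
Define
$$\F=\B \cup \{Q^*: Q \in \P\}.$$
All members of $\F$ are connected.

\subsection{From colored graphs to subdivisions}

\noindent{\bf Proof of Statement 1 of Theorem \ref{transfer}:}
Let $G$ be obtained from $B^*$ by subdividing every edge once.
Then $G$ is simple and belongs to $\U$, so it contains no $\B$-subdivision.

Let $Q \in \P$, and let $\pi$ be a homeomorphic embedding from $Q^*$ into $G$.
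Every ordinary vertex of $Q^*$ is the center of an arm.
By Lemma \ref{arm}, $\pi$ maps ordinary vertices to ordinary vertices, maps partners to partners, and maps each edge to a subdivided edge of $B^*$.

A junction of $Q^*$ has degree at least two in $Q$.
So its image is joined in $B^*$ to each of two distinct vertices by exactly three edges.
No ordinary vertex has this property, so junctions are mapped to junctions.
Therefore $\pi$ maps each $n$-segment onto a subdivided $n$-segment, and it induces a $\P$-copy in $B$.
Conversely, every $\P$-copy in $B$ gives an $\F$-subdivision in $G$.

Under this correspondence, a $c$-packing in $G$ gives a $c$-packing of the same size in $B$.
A set meeting all $\F$-subdivisions gives a set meeting all $\P$-copies, once each vertex inside a subdivided segment is replaced by an end of that segment.
This proves Statement 1.
$\Box$

\subsection{From subdivisions to colored graphs}

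\noindent{\bf Proof of Statement 2 of Theorem \ref{transfer}:}
Let $g$ be the sum of the functions given by Theorem \ref{liu} for the members of $\B$.
Since $c \geq 2$, the graph $G$ has no $2$-packing of size $k$ of subdivisions of any member of $\B$.
So there is a set $Z$ of at most $g(k)$ vertices such that $G'=G-Z$ has no $\B$-subdivision.
We may assume that $G'$ has an $\F$-subdivision, since otherwise we can take $B$ to be a single vertex.

\medskip
\noindent{\bf Claim 1:} Let $A$ be a subdivision of the arm in $G'$, and let $v$ be its center or a vertex of $A$ that is not a branch vertex.
Then every edge of $G'$ at $v$ belongs to $A$.

\noindent{\bf Proof of Claim 1:}
Suppose that an edge $e$ at $v$ does not belong to $A$.
Declare the ends of $e$ to be additional branch vertices.
Then $A$ together with $e$ is a subdivision of a connected graph $H$ with at most $M+6$ edges.
Since $H \notin \B$, it has a subdivision in some $U \in \U$.
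Hence $U$ contains a subdivision of the arm together with a further edge, incident with its center or with an internal vertex of one of its paths.
This contradicts Lemma \ref{arm}.
$\Box$

\medskip
Let $\Se$ be the set of subdivisions in $G'$ of the graphs $Q^*$ with $Q \in \P$.
Call a vertex of $G'$ {\it ordinary}, or a {\it junction}, if it is the image of such a vertex in some member of $\Se$.
A {\it link} is the image of a segment in some member of $\Se$.
Its {\it interior} is the set of its vertices other than its two ends.

Every edge of a segment is incident with the center of an arm.
So by Claim 1, every edge of $G'$ incident with the interior of a link belongs to that link.

\medskip
\noindent{\bf Claim 2:} The interior of every link is the vertex set of a component of $G'-J$, where $J$ is the set of junctions.

\noindent{\bf Proof of Claim 2:}
Call a path in $G'$ a {\it thread} if its ends have degree at least three and its internal vertices have degree two.
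An ordinary vertex is joined by $M$ threads to one vertex and by three threads to another, and it has no further edges.
A junction is joined to each of two distinct ordinary vertices by exactly three threads.
Since $M \neq 3$, no vertex is both ordinary and a junction.

The other vertices in the interior of a link have degree two, so they are not junctions either.
Hence the interior of a link avoids $J$.
It is connected, and its only neighbors are the two ends of the link, which belong to $J$.
$\Box$

\medskip
By Claim 2, distinct links have disjoint interiors.
Let $B$ be the colored graph with vertex set $J$ that has one edge for each link.
This edge joins the ends of the link and has color $n$ if the link contains $2n$ ordinary vertices.

\medskip
\noindent{\bf Claim 3:} $B$ has maximum degree at most $\Delta$.

\noindent{\bf Proof of Claim 3:}
Suppose that $\Delta+1$ links end at a junction $x$.
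Then $G'$ contains a subdivision of the graph $H$ obtained from $\Delta+1$ arms by identifying their vertices $z$.
The graph $H$ is connected and has $(\Delta+1)(M+3)$ edges.
Since $H \notin \B$, it has a subdivision in a subdivision of $B_1^*$, for some $B_1$ of maximum degree at most $\Delta$.
By Lemma \ref{arm}, the image of $z$ has $\Delta+1$ neighbors in $B_1^*$, a contradiction.
$\Box$

\medskip
Every member of $\Se$ is the union of the links of a $\P$-copy in $B$, and every such union belongs to $\Se$.
A union of links that contains an interior vertex of a link also contains its ends.
So a $c$-packing of $\P$-copies in $B$ gives a $c$-packing of the same size in $G$.
Hence $B$ has no $c$-packing of size $k$.

Finally, the union of $Z$ with a set meeting all $\P$-copies in $B$ meets all $\F$-subdivisions in $G$.
Therefore $\tau_\F(G) \leq \tau_\P(B)+g(k)$.
$\Box$

\section{Robertson chains} \label{sec: chains}

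We use the following labelled form of Robertson's conjecture, due to Liu and Thomas.
The full proof appears in \cite{thesis}, and the case of bounded tree-width is treated in \cite{lt}.

\begin{theorem}[\cite{thesis}] \label{robertson}
Let $m$ be a positive integer, and let $(\Omega,\preceq)$ be a well-quasi-order.
For $i \geq 1$, let $G_i$ be a graph with no subdivision of $R_m$, and let $\lambda_i:V(G_i) \to \Omega$.
Then there are $i<j$ and a homeomorphic embedding $\pi$ from $G_i$ into $G_j$ such that $\lambda_i(v) \preceq \lambda_j(\pi(v))$ for all $v \in V(G_i)$.
\end{theorem}

In a $1$-rooted graph, we call a vertex a {\it root} if it carries the set $\{1\}$.
For $n \geq 2$, let $A_n$ be the chain $R_n$ with its two ends as roots.

\begin{lemma} \label{rigid chain}
Let $G$ be a $1$-rooted graph containing some disjoint copies of $A_n$.
Assume that the roots of $G$ are the ends of these copies, that their other vertices have degree four in $G$, and that all remaining vertices of $G$, including the roots, have degree at most three.
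If $\ell \geq 2$ and $G$ contains a subdivision of $A_\ell$, then $\ell=n$ and this subdivision is one of the given copies.
\end{lemma}

\begin{pf}
Each vertex $p$ of $A_\ell$ other than its ends has degree four.
So it is mapped to a vertex of one of the copies that is not an end.
By Lemma \ref{saturation}, the two neighbors of $p$ are mapped to the two neighbors of its image, and the four edges at $p$ are mapped to single edges.
Hence $A_\ell$ is mapped isomorphically onto a subchain of one copy.
The ends of this subchain are roots, so it is the whole copy.
\end{pf}

\noindent{\bf Proof of Theorem \ref{dichotomy}:}
Assume Statement 1, and let $\F$ be a family of $r$-rooted graphs from $\HH$.
Apply Theorem \ref{robertson} with $\Omega$ the set of subsets of $[r]$ ordered by inclusion.
It gives a finite subfamily $\F_0$ such that every member of $\F$ contains an $\F_0$-subdivision.
So every $\F$-subdivision contains an $\F_0$-subdivision.

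For $H \in \F_0$ and $v \in V(H)$, let $R_v$ be the set of vertices of the host graph whose set contains that of $v$.
Applying Theorem \ref{liu} to each member of $\F_0$ and taking the union of the covering sets proves Statement 2.
Clearly Statement 2 implies Statement 3.

It remains to show that Statement 3 fails when $\HH$ contains all Robertson chains.
For $n \geq 2$, let $H_n$ be obtained from $n$ disjoint copies of $A_n$ by joining the last vertex of the $i$-th copy to the first vertex of the $(i+1)$-th copy, for each $i \in [n-1]$.
Then $H_n$ is connected.
Its underlying graph is a subgraph of a Robertson chain, so it belongs to $\HH$.
Let $\F=\{H_n: n \geq 2\}$.

We construct a graph $G_n$ from $2n$ disjoint copies of $A_n$.
For each of the $4n$ roots $x$, add a path $P_x$ that has one vertex $p_{x,y}$ for every root $y \neq x$, and join $x$ to an end of $P_x$.
For any two distinct roots $x,y$, add the edge $p_{x,y}p_{y,x}$.
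The new vertices are not roots and have degree at most three.

By Lemma \ref{rigid chain}, every $\F$-subdivision in $G_n$ is a subdivision of $H_n$ and contains $n$ of the $2n$ copies of $A_n$.
Hence $\nu^*_\F(G_n) \leq 2$.

Call a copy of $A_n$ together with the two paths attached to its ends a {\it unit}.
The $2n$ units are disjoint.
So every set $Z$ of at most $n$ vertices misses at least $n$ units.
List $n$ of them in any order.
If $x$ is the last root of one unit and $y$ is the first root of the next, then join $x$ to $y$ through $P_x$, the edge $p_{x,y}p_{y,x}$, and $P_y$.
This gives a subdivision of $H_n$ that avoids $Z$.
Therefore $\tau_\F(G_n)>n$, and $\F$ has threshold $\infty$.
$\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{hosts}:}
Only the members of a family whose underlying graphs belong to $\G$ can have subdivisions in graphs from $\G$.
So if $\G$ omits a Robertson chain, then the property follows from Theorem \ref{dichotomy} with $\HH=\G$.

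Otherwise, $\G$ contains all disjoint unions of Robertson chains.
Let $\F$ consist of the disjoint union of $n$ copies of $A_n$, for each $n \geq 2$.
Let $G_n$ be the disjoint union of $2n$ copies of $A_n$.
By Lemma \ref{rigid chain}, the $\F$-subdivisions in $G_n$ are the unions of $n$ of these copies.
So $\nu^*_\F(G_n) \leq 2$ and $\tau_\F(G_n)=n+1$.
$\Box$

\section{Thresholds} \label{sec: thresholds}

We now prove Theorem \ref{hierarchy}.
Let $\P$ be the family of monochromatic cycles, including those of length two.

\begin{lemma} \label{mono}
Let $c \geq 2$.
\begin{enumerate}
\item If a colored graph $B$ of maximum degree at most $2c$ has no $c$-packing of $\P$-copies of size $k$, then $\tau_\P(B)=O(k\log k)$.
\item For every $N>c$ there is a colored graph $B_N$ of maximum degree $2c$ that has no $(c-1)$-packing of $\P$-copies of size $c$ and satisfies $\tau_\P(B_N) \geq N/c$.
\end{enumerate}
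\end{lemma}

\begin{pf}
For each color $i$, choose a largest set of disjoint cycles of color $i$ in $B$, and let $k_i$ be its size.
All chosen cycles are edge-disjoint, so each vertex lies on at most $c$ of them.
Hence $\sum_i k_i<k$.
By the theorem of Erd\H{o}s and P\'{o}sa \cite{ep}, the cycles of color $i$ can be covered by $O(k_i\log(k_i+1))$ vertices.
Summing over $i$ proves Statement 1.

Let the vertices of $B_N$ be the $c$-element subsets of $[N]$.
For each $i \in [N]$, add a cycle of color $i$ through all the subsets that contain $i$.
These $N$ cycles are the only $\P$-copies.
Every vertex lies on exactly $c$ of them, so the maximum degree is $2c$ and $\tau_\P(B_N) \geq N/c$.
Any list of $c$ of these cycles, with repetition allowed, has a common vertex.
This proves Statement 2.
\end{pf}

The following is a restatement of Theorem \ref{hierarchy}.

\begin{theorem}
For every $c \in \{1,2,3,\dots\} \cup \{\infty\}$ there is a family $\F$ of connected graphs with threshold $c$.
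The graphs with no $\F$-subdivision form a class with threshold $c$ that is closed under topological minors and disjoint unions.
\end{theorem}

\begin{pf}
For $c=1$, take the family of cycles \cite{ep}.
For $c=\infty$, take the connected members of $\D_5$.
Every member of $\D_5$ has a component in $\D_5$, so Theorem \ref{min degree} applies to this family.

Now let $2 \leq c<\infty$.
Let $\F$ and $g$ be given by Theorem \ref{transfer} for $\Delta=2c$ and the family $\P$ of monochromatic cycles.
By Statement 2 of Theorem \ref{transfer} and Statement 1 of Lemma \ref{mono}, every graph $G$ with no $c$-packing of size $k$ satisfies
$$\tau_\F(G) \leq g(k)+O(k\log k).$$
So the threshold of $\F$ is at most $c$.
Applying Statement 1 of Theorem \ref{transfer} to the graphs $B_N$ gives simple graphs with unbounded covering number and no $(c-1)$-packing of size $c$.
So the threshold is exactly $c$.

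Let $\C$ be the class of graphs with no $\F$-subdivision.
It is closed under topological minors, and it is closed under disjoint unions since the members of $\F$ are connected.
A graph lies outside $\C$ if and only if it contains an $\F$-subdivision.
Hence $\C$ and $\F$ have the same threshold.
\end{pf}

\end{document}
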